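\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Static vacuum metrics with a noncompact horizon]{Rigidity results for static vacuum metrics with a noncompact horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete orientable three-dimensional solutions $(M,g,u)$ of the static vacuum Einstein equations whose horizon $\pp M=\{u=0\}$ is noncompact and has finitely many components. Nothing else is assumed about symmetry, topology, curvature or asymptotics. We prove that either the solution is flat, or $M$ is $\R^2\times[0,1]$ minus finitely many balls, the two planar horizons have the same surface gravity, and the metric is asymptotically cylindrical. In particular, a solution with a single noncompact horizon contains no black holes and is the Rindler wedge or a quotient of it. Together with the theorem of Reiris on compact horizons, this classifies by topology and asymptotics all solutions with finitely many horizons. The proof rests on a Modica type estimate, valid in every dimension, which bounds $|\nabla u|$ by the surface gravity and controls the sign of the curvature of the horizon.
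\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

An observer moving through empty space with constant acceleration perceives a static gravitational field, bounded by an infinite plane from beyond which no signal arrives. The plane is called an \emph{acceleration horizon}, and the region it bounds is the \emph{Rindler wedge}. The exterior of a black hole at rest is also bounded by a horizon, this time a closed surface. In both cases the spacetime metric has the form $-u^2dt^2+g$, where $g$ is a Riemannian metric on a manifold $M$ with boundary, and the vacuum Einstein equations read
\begin{equation}\label{static}
\begin{cases}
\nabla^2u=u\Ric,\quad \Delta u=0 &\text{in } M,\\
u>0 &\text{in } M\setminus\pp M,\\
u=0 &\text{on } \pp M.
\end{cases}
\end{equation}
We call $(M,g,u)$ a \emph{complete static solution} if $M$ is connected, $\pp M\neq\emptyset$, $g$ and $u$ are smooth up to the boundary and satisfy \eqref{static}, and $(M,g)$ is a complete metric space. The metric $g$ is then scalar-flat. Since $\nabla^2u=0$ on $\pp M$, the \emph{horizon} $\pp M$ is totally geodesic, and on each of its components $|\nabla u|$ is a positive constant $\kappa$, the \emph{surface gravity}. So $u$ solves an overdetermined elliptic problem, on a manifold that is itself unknown. The Rindler wedge is the Euclidean half-space with a linear function $u$.

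\medskip

Compact horizons are well understood in dimension three. Israel \cite{Is}, Robinson \cite{Ro}, and Bunting and Masood-ul-Alam \cite{BM} proved that the only asymptotically flat solutions are the Schwarzschild black holes. Anderson \cite{An} began the study of \eqref{static} without asymptotic conditions, and Reiris \cite{Re} obtained the following classification.

\medskip

\noindent{\bf Theorem R.} A complete orientable three-dimensional static solution with \emph{compact} horizon is a Schwarzschild black hole, or a flat product $T^2\times[0,\infty)$, or has the topology and the Kasner asymptotics of the Myers--Korotkin--Nicolai black holes.

\medskip

The structure theorem of \cite{An} also needs a compactness assumption on the horizon. To show what is left out, Anderson recalls the B1 solution
\begin{equation}\label{B1}
g=\Big(1-\frac{2m}{\rho}\Big)^{-1}d\rho^2+\Big(1-\frac{2m}{\rho}\Big)d\phi^2+\rho^2d\theta^2,\qquad u=\rho\sin\theta,
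\end{equation}
where $\rho\geq2m>0$, $\phi\in\R/8\pi m\Z$ and $\theta\in[0,\pi]$. It is complete, its horizon consists of two planes, and it is asymptotic to a flat half-plane times a circle. He calls such solutions \emph{asymptotically cylindrical}. Another classical example is the C-metric \cite{KW}, which describes a black hole at rest above one acceleration horizon. It has a conical singularity, interpreted as a strut or a string that holds the black hole in place. This leads to the following problem.

\medskip

\noindent{\bf Question 1.} Which complete static solutions have a noncompact horizon? In particular, must a solution with a single acceleration horizon be flat, even if black holes are allowed?

\medskip

To our knowledge, answers are known only under additional hypotheses. For asymptotically flat metrics, noncompact zero sets of $u$ were studied by Miao and Tam \cite{MT}, Galloway and Miao \cite{GM}, and Huang, Martin and Miao \cite{HMM}. If all the surface gravities are equal, then $g+u^2dt^2$ defines a smooth Ricci-flat four-manifold, and there has been much recent progress on these \cite{CD,Oz,LZ}. In particular, Li and Zhang \cite{LZ} classify their asymptotic cones under quadratic curvature decay, and they show that a complete Ricci-flat manifold with the homology of $\R^4$ is Euclidean or Taub--NUT. This covers the case where $M$ is diffeomorphic to a half-space. In Question 1, however, neither the topology nor the curvature is controlled in advance, and the four-manifold is singular as soon as two surface gravities differ.

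\medskip

We answer Question 1 for horizons with finitely many components. Let $r$ denote one plus the distance from a fixed point.

\begin{theorem}\label{Tmain}
Let $(M,g,u)$ be a complete static solution, with $M$ orientable and of dimension three. Suppose that $\pp M$ is noncompact and has finitely many components. Then exactly one of the following holds.
\begin{enumerate}
\item[(A)] $(M,g)$ is the product $\Sigma\times[0,\infty)$, where $\Sigma$ is a flat plane or a flat cylinder, and $u$ is a multiple of the distance from $\pp M$.
\item[(B)] $M$ is diffeomorphic to $\R^2\times[0,1]$ minus $k\geq0$ open balls. The two planar components of $\pp M$ have the same surface gravity $\kappa$, and each has total curvature $2\pi$. For large $t_0$, the gradient flow of $u$ identifies $\{u\geq t_0\}$ with $S\times[t_0,\infty)$, where $S$ is a cylinder with a complete flat metric $g_S$. For some $\alpha>0$ we have
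\[
|\Ric|\leq Cr^{-2-\alpha}\ \text{ in } M,\qquad \big|g-(g_S+\kappa^{-2}du^2)\big|\leq Cr^{-\alpha}\ \text{ in }\{u\geq t_0\}.
\]
\end{enumerate}
\end{theorem}

As a consequence, the singularity of the C-metric cannot be removed by giving up symmetry, by adding finitely many black holes, or by changing the behavior at infinity.

\begin{corollary}
Let $(M,g,u)$ be a complete orientable three-dimensional static solution. If $\pp M$ has exactly one noncompact component and finitely many compact ones, then it has no compact component, and the solution is the Rindler wedge or its quotient by a translation.
\end{corollary}

\begin{remark}
Case (B) occurs. For $k=0$ there is \eqref{B1}, and examples containing black holes are constructed in \cite{AEV}. Like the third family in Theorem R, this case is described by its topology and asymptotics. We do not decide whether all its members are axisymmetric, and we do not treat horizons with infinitely many components. The restriction on the dimension is necessary: the product of a Schwarzschild solution with a line is not flat, and its horizon is connected and noncompact.
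\end{remark}

The idea behind the proof comes from the work of Lian and Sicbaldi \cite{LS} on the capillary overdetermined problem, which builds on \cite{Mo,RRS,RSW}. They bound a $P$-function by its boundary value, deduce from Hopf's lemma a sign for the curvature of the unbounded boundary, and exploit this sign in dimension two. The corresponding estimate for \eqref{static} holds in every dimension.

\begin{theorem}\label{TModica}
Let $(M,g,u)$ be a complete static solution of dimension $n\geq3$ such that $\bar\kappa:=\sup_{\pp M}|\nabla u|$ is finite. Then
\[
|\nabla u|\leq\bar\kappa\quad\text{in } M.
\]
Moreover, either $(M,g)$ is a Ricci-flat product $\pp M\times[0,\infty)$, or the inequality is strict in the interior and every component of $\pp M$ with surface gravity $\bar\kappa$ has positive scalar curvature.
\end{theorem}

Gradient bounds of this kind are classical for static metrics when the maximum principle can be applied directly, that is, on compact manifolds or under prescribed asymptotics; see \cite{BGH,CS,AM}. In \cite{LS} the solution and its gradient are assumed to be bounded. We have none of this information, and we prove Theorem \ref{TModica} by an integral argument.

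The proof in \cite{LS} ends by sliding radial solutions, which makes no sense when the metric is unknown. We use instead the Gauss--Bonnet formula on the level sets of $u$, a device that goes back to Israel \cite{Is} (see also \cite{St}), and the Bakry--\'Emery comparison geometry brought to this subject in \cite{Ca,Re}. The main new observation is that the total curvature of the noncompact level sets lies in $2\pi\Z$. This forces the curvature to decay faster than quadratically, even when the volume collapses at infinity.

\medskip

\noindent{\bf Organization of the paper.} Theorem \ref{TModica} is proved in Section \ref{sec2}. In Sections \ref{sec3} to \ref{sec7} we work under the hypotheses of Theorem \ref{Tmain}. In Section \ref{sec3} the Modica type estimate shows that the horizon has finite total curvature. In Section \ref{sec4} we combine these two facts with a blow-up argument to obtain quadratic curvature decay. Section \ref{sec5} contains growth estimates for $u$ and for volumes. In Section \ref{sec6} we study the level sets and improve the decay, and in Section \ref{sec7} we conclude.

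\section{Modica type estimate and proof of Theorem \ref{TModica}}\label{sec2}

In this section $(M,g,u)$ is a complete static solution of dimension $n\geq3$. We write
\[
w=|\nabla u|,\quad \nu=\frac{\nabla u}{w},\quad d=\dist(\cdot,\pp M),\quad d\mu=u\,dv_g,\quad \Delta_m\varphi=u^{-m}\dv(u^m\nabla\varphi),
\]
and $B_R(p)$ denotes a metric ball of $M$. Integrals are taken with respect to the Riemannian volume or area. We recall two facts.

\medskip

\noindent{\bf Regularity at the horizon} (see \cite{Ch}). Let $s$ be the distance from a piece $\Sigma$ of the horizon with surface gravity $\kappa$. Then $g$ and $u/s$ are smooth and even in $s$. Hence the double $\widehat M$ of $M$ is a smooth complete manifold, on which $u$ extends as an odd solution. Also, for each $m\geq1$ the warped product
\begin{equation}\label{warp}
g+\kappa^{-2}u^2g_{S^m}
\end{equation}
closes smoothly over $\Sigma$, and its Laplacian acts on functions on $M$ as $\Delta_m$. For $m=1$ it is Ricci-flat.

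\medskip

\noindent{\bf Volume comparison} (compare \cite{Qi}). By reflection in $\widehat M$, a minimizing geodesic from a point $p\in M$ to an interior point does not meet $\pp M$ after leaving $p$. Let $\rho=\dist(p,\cdot)$. Along such a geodesic $u''=\Ric(\nabla\rho,\nabla\rho)u$, so $h=\Delta\rho+u'/u$ satisfies
\[
h'=-|\nabla^2\rho|^2-(u'/u)^2\leq-h^2/n .
\]
Therefore $h\leq n/\rho$, and the Bishop--Gromov argument gives
\begin{equation}\label{BG}
R\longmapsto R^{-n-1}\mu(B_R(p))\quad\text{is nonincreasing, for every }p\in M.
\end{equation}
If this function is constant, then $\nabla^2\rho=\rho^{-1}(g-d\rho^2)$ away from the cut locus, and $g$ is flat.

\medskip

Let $L=\Delta_{-1}$. For a constant $\kappa>0$ we consider the $P$-function
\[
P=\frac{w^2-\kappa^2}{u^2}.
\]

\begin{lemma}\label{Lid}
In the interior of $M$ we have
\[
L(u^2\varphi)=u^2\Delta_3\varphi,\qquad Lw\geq0\ \text{ where }w>0,\qquad \Delta_3P=2|\Ric|^2 .
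\]
Near a piece $\Sigma$ of the horizon with surface gravity $\kappa$, the function $P$ is smooth and even, and on $\Sigma$ it equals $\Ric(\nu,\nu)=-\frac12R_\Sigma$, where $R_\Sigma$ is the scalar curvature of $\Sigma$.
\end{lemma}

\begin{proof}
The first identity follows from $\Delta u=0$; in particular $L(u^2)=0$. By the Bochner formula and \eqref{static},
\[
L(w^2)=2|\nabla^2u|^2+2\Ric(\nabla u,\nabla u)-\frac2u\nabla^2u(\nabla u,\nabla u)=2u^2|\Ric|^2 .
\]
This gives the equation for $P$. Since $\nabla w=u\Ric(\nu)$, it also gives
\[
w\,Lw=u^2\big(|\Ric|^2-|\Ric(\nu)|^2\big)\geq0.
\]
Near $\Sigma$ we have $u=\kappa s+\frac\kappa6\Ric(\nu,\nu)s^3+O(s^5)$, so $w^2=\kappa^2+\Ric(\nu,\nu)u^2+O(s^4)$. The Gauss equation gives $2\Ric(\nu,\nu)=-R_\Sigma$.
\end{proof}

The next lemma plays the role of Hopf's lemma. It is a local statement.

\begin{lemma}\label{Lhopf}
Let $(g,u)$ solve $\nabla^2u=u\Ric$, $\Delta u=0$ on a connected manifold without boundary, where $u$ may change sign. Suppose that $w\leq\kappa$ everywhere and that $w(p)=\kappa>0$. If $u(p)=0$, then the hypersurface $\{u=0\}$ has nonnegative scalar curvature at $p$. If this scalar curvature vanishes, or if $u(p)\neq0$, then $w\equiv\kappa$ and $\Ric\equiv0$.
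\end{lemma}

\begin{proof}
We have $P\leq0$, which gives the first claim. In either of the last two cases $P(p)=0$. By Lemma \ref{Lid}, $P$ is subharmonic for the smooth metric \eqref{warp} with $m=3$, which we use on each side of $\{u=0\}$ when $u(p)=0$. By the strong maximum principle $P$ vanishes near $p$, and then so does $\Ric$. The same argument shows that the closed set $\{w=\kappa,\ \Ric=0\}$ is open.
\end{proof}

The heart of the estimate is the following inequality.

\begin{lemma}\label{Lint}
Let $\omega\geq0$ be continuous on $M$ and smooth in the interior, with $L\omega=0$. Suppose that $w\leq\omega$ on $\pp M\cap B_{2R}(p)$. For $\eps>0$ let $v=\big(w-\omega-\eps(1+u^2)\big)^+$. Then
\[
\int_{B_R(p)}u^{-3}w^2v^2\leq C(n,\eps)\,R^{-2n}\mu(B_{2R}(p)).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be Lipschitz with compact support in the interior. We multiply the identity $\dv(u^{-2}\nabla u)=-2u^{-3}w^2$ by $\zeta^2$, integrate by parts and use the Cauchy--Schwarz inequality. This gives the Hardy inequality
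\[
\int u^{-3}w^2\zeta^2\leq\int u^{-1}|\nabla\zeta|^2 .
\]
Let $\psi\geq0$ be a cutoff function with compact support in $B_{2R}(p)$, equal to $1$ on $B_R(p)$, with $|\nabla\psi|\leq2/R$. Since $v$ vanishes near $\pp M\cap B_{2R}(p)$, we may take $\zeta=v\psi^n$. By Lemma \ref{Lid}, $v$ is a weak subsolution for $L$. Testing with $v\psi^{2n}$ we get $\int u^{-1}|\nabla\zeta|^2\leq\int u^{-1}v^2|\nabla\psi^n|^2$. Hence, by H\"older's inequality,
\[
I:=\int u^{-3}w^2v^2\psi^{2n}\leq n^2\int u^{-1}v^2\psi^{2n-2}|\nabla\psi|^2
\leq n^2I^{\frac{n-1}{n}}\Big(\int_{\{v>0\}} u^{2n-3}w^{2-2n}v^2|\nabla\psi|^{2n}\Big)^{\frac1n}.
\]
On $\{v>0\}$ we have $v\leq w$ and $w\geq\eps(1+u^2)\geq2\eps u$. There,
\[
u^{2n-3}w^{2-2n}v^2\leq u\,(u/w)^{2n-4}\leq(2\eps)^{4-2n}u ,
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{Pmod}
Let $\omega$ be as in Lemma \ref{Lint}, with $w\leq\omega$ on all of $\pp M$. Then $w\leq\omega$ in $M$.
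\end{proposition}

\begin{proof}
By \eqref{BG} we have $\mu(B_{2R}(p))\leq CR^{n+1}$ for $R\geq1$. Letting $R\to\infty$ in Lemma \ref{Lint} we find $v\equiv0$, for every $\eps>0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{TModica}.} Proposition \ref{Pmod} with $\omega=\bar\kappa$ gives $w\leq\bar\kappa$. We apply Lemma \ref{Lhopf} on $\widehat M$. If the second alternative of the theorem fails, then $\Ric\equiv0$. In that case $\nabla u$ is parallel, and its flow identifies $M$ with $\pp M\times[0,\infty)$. \qed

\section{Finiteness of the total curvature of the horizon}\label{sec3}

From now on $(M,g,u)$ satisfies the hypotheses of Theorem \ref{Tmain}. We denote by $\Sigma_a$ the components of $\pp M$, by $\kappa_a$ their surface gravities, and by $K$ their Gauss curvature. Theorem \ref{TModica} gives a sign for $K$ only on the components where $\kappa_a=\bar\kappa$. To reach the others we make a better choice of $\omega$.

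\begin{proposition}\label{Ptot}
Each $\Sigma_a$ has finite topological type, and $\int_{\Sigma_a}|K|<\infty$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a smooth positive function on $M$ that equals $\kappa_a$ near $\Sigma_a$. The metric $g+(u/\lambda)^2g_{S^3}$ closes smoothly over every $\Sigma_a$ and defines a six-manifold $Y$ without boundary. We give $Y$ the smooth measure $|S^3|^{-1}\lambda^3dv_Y$. It projects to $u^3dv_g$, so the weighted Laplacian of $Y$ acts on functions on $M$ as $\Delta_3$. For a smooth test function $\varphi$,
\[
\int_M u^3\langle\nabla u^{-2},\nabla\varphi\rangle=-2\int_M\langle\nabla u,\nabla\varphi\rangle=\sum_a2\kappa_a\int_{\Sigma_a}\varphi .
\]
Thus $u^{-2}$ is a positive superharmonic function on $Y$. Its Riesz decomposition is
\[
u^{-2}=H+\sum_aG_a,\qquad G_a(x)=2\kappa_a\int_{\Sigma_a}\mathcal G(x,y)\,dA(y),
\]
where $\mathcal G$ is the minimal Green function of $Y$ and $H\geq0$ is harmonic. These functions are invariant under rotations of $S^3$, so they descend to $M$. Each $G_a$ is positive, and it is smooth and harmonic away from $\Sigma_a$. The symmetry of $\mathcal G$ gives
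\begin{equation}\label{sym}
\kappa_a\int_{\Sigma_a}G_b=\kappa_b\int_{\Sigma_b}G_a\in(0,\infty]\qquad(a\neq b).
\end{equation}

Let $\omega=u^2\sum_b\kappa_bG_b$. Then $L\omega=0$ by Lemma \ref{Lid}, and near $\Sigma_a$
\[
\omega=\kappa_a+u^2\Big(\sum_{b\neq a}(\kappa_b-\kappa_a)G_b-\kappa_aH\Big),\qquad w=\kappa_a-\frac{K}{2\kappa_a}u^2+O(u^4).
\]
By Proposition \ref{Pmod} we have $w\leq\omega$. Comparing the two expansions we obtain
\begin{equation}\label{Klower}
K\geq2\kappa_a\sum_{b\neq a}(\kappa_a-\kappa_b)G_b\quad\text{on }\Sigma_a .
\end{equation}

We now prove by induction, in order of decreasing surface gravity, that $\Sigma_a$ satisfies the proposition and that $\int_{\Sigma_a}G_b<\infty$ whenever $\kappa_b<\kappa_a$. Suppose that this is known for all components with surface gravity greater than $\kappa_a$. By \eqref{sym}, the negative terms in \eqref{Klower} are integrable on $\Sigma_a$, so $\int_{\Sigma_a}K^-<\infty$. By Huber's theorem \cite{Hu}, a complete surface with $\int K^-<\infty$ has finite topological type and satisfies $\int K\leq2\pi\chi$. Hence $K$ is integrable on $\Sigma_a$. By \eqref{Klower}, so are the positive terms of the sum. This completes the induction.
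\end{proof}

\section{Quadratic decay of the curvature}\label{sec4}

Fix a point $o$ on a noncompact component of $\pp M$, and let $r=1+\dist(o,\cdot)$. The letters $c,C$ denote positive constants that may depend on the solution. Away from the horizon we have Anderson's estimate \cite[Theorem 1.1]{An}: every three-dimensional static solution satisfies
\begin{equation}\label{And}
|\Ric|\leq Cd^{-2},\qquad|\nabla\log u|\leq Cd^{-1}.
\end{equation}
In this section we obtain a bound that holds up to the horizon.

\begin{proposition}\label{Pquad}
For every $k\geq0$ we have $|\nabla^k\Ric|\leq C_kr^{-2-k}$ in $M$.
\end{proposition}

We first observe that a curvature bound controls all the derivatives.

\begin{lemma}\label{Lshi}
If a complete three-dimensional static solution satisfies $|\Ric|\leq4$ in $B_1(x)$, then $|\nabla^k\Ric|(x)\leq C_k$, with universal constants $C_k$.
\end{lemma}

\begin{proof}
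Along a unit speed geodesic in $B_1(x)$ we have $|u''|\leq4u$. So if the geodesic has both ends on $\pp M$ and length less than $\pi/2$, then $u$ vanishes on it. It follows that $B_{1/4}(x)$ meets at most one component of $\pp M$. Over this ball, \eqref{warp} with $m=1$ and a suitable $\kappa$ is therefore a smooth Ricci-flat metric. Its curvature is bounded by $C|\Ric|$. The local derivative estimates of Shi \cite{Sh}, which need no bound on the injectivity radius, apply to it. They pass to $M$, which is totally geodesic in the warped product.
\end{proof}

\noindent{\bf Proof of Proposition \ref{Pquad}.} By Lemma \ref{Lshi} and scaling, it is enough to treat $k=0$. Suppose that $r(z_j)^2|\Ric|(z_j)\to\infty$. Let $x_j$ maximize $|\Ric|(x)\big(r(z_j)/2-\dist(x,z_j)\big)^2$ on the closed ball of radius $r(z_j)/2$ about $z_j$, and let $\rho_j=|\Ric|(x_j)^{-1/2}$. We replace $(g,u)$ by $(\rho_j^{-2}g,\rho_j^{-1}u)$, which changes neither $w$ nor the surface gravities. In the rescaled metrics, which we use for the rest of the proof,
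\[
|\Ric|(x_j)=1,\qquad|\Ric|\leq4\ \text{ in }B_{R_j}(x_j),\qquad R_j\to\infty .
\]
These balls leave every compact subset of $M$, and the rescaled distance from $x_j$ to any fixed compact set tends to infinity.

By \eqref{And}, $d(x_j)\leq C$. After passing to a subsequence, the distance from $x_j$ to each $\Sigma_a$ either stays bounded or tends to infinity. Among the components of the first kind, let $\Sigma$ be one with the largest surface gravity $\kappa$. Choose $p_j\in\Sigma$ at bounded distance from $x_j$.

Let $y_j$ be any sequence at bounded distance from $x_j$. We pull back $(g,u)$ by the exponential map of $\widehat M$ at $y_j$ to a Euclidean ball of a small fixed radius $\delta_0$. By Lemma \ref{Lshi} and the bound $u\leq\bar\kappa d$, a subsequence converges smoothly to a solution of the static equations. We call it a \emph{local limit} at $y_j$.

\medskip

\noindent{\bf Step 1.} \emph{Every local limit satisfies $w\leq\kappa$.} Otherwise $w(y_j)\geq\kappa+2\eta$ for some $\eta>0$ and some sequence $y_j$ as above. On $B_1(y_j)$ both $u$ and $|\nabla w|\leq u|\Ric|$ are bounded. So there are $\eps,\sigma>0$, independent of $j$, such that the function $v$ of Lemma \ref{Lint} with $\omega=\kappa$ satisfies $v\geq\eta$ on $B_\sigma(y_j)$. For fixed $R\geq1$ and large $j$, the ball $B_{2R}(y_j)$ meets only components with $\kappa_a\leq\kappa$. Lemma \ref{Lint} and \eqref{BG} give
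\[
c\,\mu(B_\sigma(y_j))\leq CR^{-6}\mu(B_{2R}(y_j))\leq CR^{-6}(2R/\sigma)^4\mu(B_\sigma(y_j)),
\]
with $c,C$ independent of $R$ and $j$. This is false for large $R$.

\medskip

\noindent{\bf Step 2.} \emph{$K(p_j)\to0$.} By Step 1 and Lemma \ref{Lhopf}, $K\geq-o(1)$ on $\Sigma\cap B_R(p_j)$ for every fixed $R$. By Lemma \ref{Lshi}, $|K|+|\nabla K|\leq C$ there, with $C$ independent of $R$. Suppose that $K(p_j)\geq\eta>0$ along a subsequence.

The integral of $|K|$ is scale invariant. By Proposition \ref{Ptot}, its value on the unit ball of $\Sigma$ about $p_j$ tends to zero. So the injectivity radius of $\Sigma$ at $p_j$ must tend to zero. As $K$ is bounded, there is then a simple geodesic loop in $\Sigma$, based at $p_j$, whose length tends to zero.

By Proposition \ref{Ptot} again, we may assume that all these loops lie in one annular end $E$ of $\Sigma$ with $\int_E|K|<\pi$. By the Gauss--Bonnet formula they do not bound discs in $E$. Hence they cross a fixed ray $\gamma$ of $\Sigma$ that goes out along $E$. They do so at points $\gamma(s_j)$, where the rescaled arc length $s_j$ tends to infinity. The second variation of length gives $\int K\phi^2\leq\int\phi'^2$ along $\gamma$. With $\phi(s)=(1-|s-s_j|/R)^+$ we obtain
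\[
c(\eta)-o(1)\leq 2/R ,
\]
where $c(\eta)>0$ does not depend on $R\geq1$. This is false for large $R$.

\medskip

\noindent{\bf Step 3.} \emph{Conclusion.} By Steps 1 and 2 and Lemma \ref{Lhopf}, a local limit at $p_j$ is flat and has $w\equiv\kappa$. Join $p_j$ to $x_j$ by a chain of boundedly many points, consecutive ones being at distance at most $\delta_0/2$. If the local limit at one point of the chain is flat with $w\equiv\kappa$, then the local limit at the next point has $w=\kappa$ and $\Ric=0$ at its center. By Lemma \ref{Lhopf}, it too is flat with $w\equiv\kappa$. At the end of the chain we contradict $|\Ric|(x_j)=1$. \qed

\section{Growth of the potential and of volumes}\label{sec5}

In this section we show that $u$ is comparable to $d$, and we derive the volume estimates needed later. We start with a Harnack inequality along geodesics, which remains valid when these pass close to the horizon.

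\begin{lemma}\label{Lharn}
Let $x,y$ be interior points of $M$, or of a covering of $M$, with $\dist(x,y)\leq\Lambda\min\{d(x),d(y)\}$. Then the oscillation of $\log u$ along a minimizing geodesic from $x$ to $y$ is at most $C(\Lambda)$.
\end{lemma}

\begin{proof}
Let $D=\min\{d(x),d(y)\}$, let $\gamma:[0,\ell]\to M$ be the geodesic, and let $f=\log u\circ\gamma$. By \eqref{And}, $|f'|\leq C/D$ within distance $D/2$ of the endpoints, so we may assume $\ell>D$. Let $\phi$ be equal to $1$ on $[D/2,\ell-D/2]$ and decrease linearly to $0$ at the endpoints. Since $\Ric(\gamma',\gamma')=f''+f'^2$, the second variation of length gives
\[
\int f'^2\phi^2\leq2\int\phi'^2+2\int f'\phi\phi'\leq\frac CD .
\]
Therefore $\int_0^\ell|f'|\leq C+C(\ell/D)^{1/2}$.
\end{proof}

For $p\in\Sigma_a$, let $\gamma_p$ be the geodesic normal to $\pp M$ at $p$. From $\nabla^2u=u\Ric$, $w\leq\bar\kappa$ and Proposition \ref{Pquad} we get $|\nabla u-\kappa_a\gamma_p'|\leq Cs^2/r(p)^2$ at $\gamma_p(s)$, for $s\leq r(p)/2$. So there is $\delta\in(0,1/4)$ such that
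\begin{equation}\label{collar}
w(\gamma_p(s))\geq c,\qquad u(\gamma_p(s))\geq cs\qquad\text{for }0\leq s\leq2\delta r(p).
\end{equation}
In particular $w\geq c$ and $u\geq cd$ in the collar $U=\{d\leq\delta r\}$.

If $x\notin U$, choose $p\in\pp M$ with $r(p)=r(x)$, which is possible because the component of $o$ is unbounded. Let $y=\gamma_p(\delta r(x))$. Then $\bar\kappa d(y)\geq u(y)\geq cr(x)$, and Lemma \ref{Lharn} gives $u(x)\geq cr(x)$. We have proved that
\begin{equation}\label{ud}
cd\leq u\leq\bar\kappa d\leq\bar\kappa r\ \text{ in }M,\qquad\{u\leq c_0r\}\subset U
\end{equation}
for some $c_0>0$. If $x$ is close to $\pp M$, we can move away from $\pp M$ along the normal geodesic through $x$. By \eqref{collar} and \eqref{ud}, this shows that for all $x\in M$ and $0<\eta\leq\delta$,
\begin{equation}\label{cork}
B_{\eta r(x)}(x)\text{ contains a ball of radius }c\eta r(x)\text{ on which }u\geq c\eta r(x).
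\end{equation}

We write $B_R=B_R(o)$ and $\Sigma^t=\{u=t\}$, so that $\Sigma^0=\pp M$. We also let $\phi_R$ be a cutoff function equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with $|\nabla\phi_R|\leq1/R$.

\begin{lemma}\label{Lvol}
There is $\beta>0$ such that, for all $R\geq1$ and all regular values $t\geq0$ of $u$,
\[
\vol(B_{2R}\setminus B_R)\leq CR^3,\qquad\int_{\Sigma^t\cap B_R}w\leq CR^2,\qquad\mu(B_R)\geq cR^{2+\beta}.
\]
\end{lemma}

\begin{proof}
By \eqref{BG}, $B_{2R}\setminus B_R$ is covered by at most $C$ balls $B_{\delta r(x)}(x)$ centered in it. By Proposition \ref{Pquad} and the usual volume comparison in $\widehat M$, each of them has volume comparable to that of the smaller ball given by \eqref{cork}. Hence
\[
\vol(B_{2R}\setminus B_R)\leq CR^{-1}\mu(B_{4R})\leq CR^3 .
\]
Since $u$ is harmonic and $w\leq\bar\kappa$,
\begin{equation}\label{flux}
\int_{\Sigma^t}w\phi_R=-\int_{\{u>t\}}\langle\nabla u,\nabla\phi_R\rangle\leq CR^{-2}\mu(B_{4R})\leq CR^2 .
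\end{equation}

Let $a(R)$ be the area of $\pp M\cap B_R$, and take $p\in\pp M$ with $\dist(o,p)=2R$. Every point of $B_{R/4}(p)$ lies on a normal geodesic of length at most $R/4$ that starts in $\pp M\cap(B_{3R}\setminus B_R)$. Along these geodesics $u\leq CR$, and the Jacobian of the normal exponential map is bounded by Proposition \ref{Pquad}. Using \eqref{flux} with $t=0$ and \eqref{BG}, we get
\[
a(R)\leq CR^{-2}\mu(B_{4R})\leq CR^{-2}\mu(B_{R/4}(p))\leq C\big(a(3R)-a(R)\big).
\]
So $a(3R)\geq(1+c)a(R)$, and $a(R)\geq cR^\beta$ for some $\beta>0$. The first inequality in this chain now gives the lower bound for $\mu$.
\end{proof}

\section{Level sets and improved decay of the curvature}\label{sec6}

The main result of this section is the following.

\begin{proposition}\label{Pfast}
There is $\alpha>0$ such that $|\Ric|\leq Cr^{-2-\alpha}$ in $M$.
\end{proposition}

For a regular value $t$, let $A$ and $K_t$ be the second fundamental form and the Gauss curvature of $\Sigma^t$. By \eqref{static} and the Gauss equation,
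\begin{equation}\label{gauss}
A=\frac tw\Ric\big|_{T\Sigma^t},\qquad K_t=-\Ric(\nu,\nu)+\det A .
\end{equation}
Let $\Phi_s$ be the flow of $\nabla u/w^2$. Along it $u$ increases at unit rate, and the metrics $g_s$ induced on the level sets satisfy
\begin{equation}\label{evol}
\pp_sg_s=2s\,w^{-2}\Ric\big|_{T\Sigma^s}.
\end{equation}

\begin{lemma}\label{LGB}
Let $t\geq1$ be a regular value of $u$. Then $\Sigma^t$ and $\pp M$ are diffeomorphic outside compact sets, the functions $\Ric(\nu,\nu)$ and $K_t$ are integrable on $\Sigma^t$, and
\begin{equation}\label{GB}
2\pi\chi(\Sigma^t)-\int_{\Sigma^t}K_t=2\pi\chi(\pp M)-\int_{\pp M}K .
\end{equation}
Moreover, there are constants $\Lambda_0$ and $C$, independent of $t$, such that for all $\Lambda\geq\Lambda_0$
\begin{equation}\label{tail}
\int_{\Sigma^t\setminus B_{\Lambda t}}|\Ric(\nu,\nu)|\leq C\int_{\pp M\setminus B_t}|K|+\frac C\Lambda .
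\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ud} and \eqref{collar}, the flow has bounded speed in $\{u\leq c_0r\}$. So there is $C_0$ with the following properties. If $p\in\pp M$ and $r(p)\geq C_0t$, then the curve $\Phi_s(p)$, $0\leq s\leq t$, stays in $U$ and within distance $r(p)/2$ of $p$. Conversely, every point with $u\leq t$ and $r\geq2C_0t$ lies on such a curve. This proves the first claim.

Along these curves $|\nabla\nu|\leq Cs\,r^{-2}$. By Proposition \ref{Pquad} and \eqref{evol}, the metrics $g_s$ are uniformly equivalent there, and
\[
\big|\Ric(\nu,\nu)(\Phi_t(p))+K(p)\big|\leq Ct\,r(p)^{-3},\qquad|\det A|(\Phi_t(p))\leq Ct^2r(p)^{-4}.
\]
By Lemma \ref{Lvol} the area of $\pp M\cap B_R$ is at most $CR^2$. Together with Proposition \ref{Ptot}, this gives the integrability and \eqref{tail}.

Using a cutoff function, choose a smooth family of metrics $\tilde g_s$ on $\pp M$, $0\leq s\leq t$, with $\tilde g_0=g_0$ and with $\tilde g_s=g_s$ outside a compact set. By \eqref{evol}, the tensor $h=\pp_s\tilde g_s$ satisfies $|\nabla h|\leq C(t)\,r^{-3}$. On a surface,
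\[
\pp_s(K_{\tilde g_s}dA_{\tilde g_s})=\tfrac12\dv\big(\dv h-\nabla\operatorname{tr}h\big)\,dA_{\tilde g_s}.
\]
Hence the $s$-derivative of $\int\phi_RK_{\tilde g_s}dA_{\tilde g_s}$ is $O(R^{-2})$. Letting $R\to\infty$, we see that $\tilde g_t$ and $g_0$ have the same total curvature. Finally, $(\pp M,\tilde g_t)$ and $\Sigma^t$ are isometric outside compact subsurfaces. We apply the Gauss--Bonnet formula to both subsurfaces and subtract. The boundary terms cancel, and we obtain \eqref{GB}.
\end{proof}

Define
\[
\mathcal E=\frac uw\big(|\Ric|^2-|\Ric(\nu)|^2\big)\ \text{ where }w>0,\qquad\mathcal E=0\ \text{ where }w=0 .
\]
Since $\Ric$ is trace-free, $|\Ric(\nu)|^2\leq\frac23|\Ric|^2$. Also $u\Ric=\nabla^2u=0$ almost everywhere on $\{w=0\}$. Therefore
\begin{equation}\label{kato}
u|\Ric|^2\leq3w\,\mathcal E\leq3\bar\kappa\,\mathcal E\quad\text{almost everywhere.}
\end{equation}

\begin{lemma}\label{Lenergy}
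The function $T(t)=\int_{\{u>t\}}\mathcal E$ satisfies $T(t)\leq Ct^{-2}$ for all $t>0$. Moreover, there are regular values $t_j\to\infty$ with $\int_{\Sigma^{t_j}}K_{t_j}=0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{$T$ is bounded.} Let $w_\eps=(w^2+\eps)^{1/2}$. The contracted Bianchi identity gives $\dv(\Ric(\nabla u))=u|\Ric|^2$, so
\begin{equation}\label{div}
\dv\Big(\frac{\Ric(\nabla u)}{w_\eps}\Big)=\frac u{w_\eps}\Big(|\Ric|^2-\frac{|\Ric(\nabla u)|^2}{w_\eps^2}\Big)\geq\frac w{w_\eps}\,\mathcal E .
\end{equation}
We multiply by $\phi_R$, integrate over $M$ and let $\eps\to0$. By Propositions \ref{Ptot} and \ref{Pquad} and Lemma \ref{Lvol},
\[
\int_M\mathcal E\phi_R\leq\int_{\pp M}|K|+\frac1R\int_{B_{2R}\setminus B_R}|\Ric|\leq C .
\]

For regular values $t\geq1$ let $F(t)=-\int_{\Sigma^t}\Ric(\nu,\nu)$. We repeat the computation on $\{t<u<t'\}$. By the proof of Lemma \ref{LGB}, the part of this set in $B_{2R}\setminus B_R$ has volume $O(R^2)$, so the term containing $\nabla\phi_R$ now tends to zero. We obtain
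\begin{equation}\label{mono}
0\leq T(t)-T(t')\leq F(t)-F(t')\qquad(t<t').
\end{equation}

\medskip

\noindent{\bf Step 2.} \emph{The total curvature of the level sets lies in $2\pi\Z$.} For regular $t$ let
\[
e(t)=t^2\int_{\Sigma^t}\frac{|\Ric|^2-|\Ric(\nu)|^2}{w^2}.
\]
By the coarea formula and Sard's theorem, $T$ is absolutely continuous and $e(t)=-tT'(t)$ almost everywhere. By Step 1, there are regular values $t_j\to\infty$ with $e(t_j)\to0$.

The tangential part of $\Ric$ has squared norm at most $|\Ric|^2-|\Ric(\nu)|^2$. So \eqref{gauss} gives
\begin{equation}\label{det}
\int_{\Sigma^t}|\det A|\leq\frac12\int_{\Sigma^t}|A|^2\leq\frac{e(t)}2 .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{kato} and Lemma \ref{Lvol},
\[
\int_{\Sigma^t\cap B_{\Lambda t}}|\Ric|\leq\Big(\int_{\Sigma^t}\frac{|\Ric|^2}{w^2}\Big)^{\frac12}\Big(\int_{\Sigma^t\cap B_{\Lambda t}}w^2\Big)^{\frac12}\leq C\Lambda\,e(t)^{\frac12}.
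\]
We add this to \eqref{tail}, take $t=t_j$, and let first $j\to\infty$ and then $\Lambda\to\infty$. This gives $F(t_j)\to0$. By \eqref{gauss} and \eqref{det}, also $\int_{\Sigma^{t_j}}K_{t_j}\to0$. Now \eqref{GB} shows that $\int_{\pp M}K\in2\pi\Z$, and hence that
\[
\int_{\Sigma^t}K_t\in2\pi\Z\quad\text{for every regular value }t\geq1 .
\]
In particular this integral vanishes for $t=t_j$ with $j$ large.

\medskip

\noindent{\bf Step 3.} \emph{Decay of $T$.} By \eqref{mono} with $t'=t_j\to\infty$, we have $0\leq T(t)\leq F(t)$, and $F$ decreases to zero. For large $t$, therefore, $F(t)$ equals its own distance from $2\pi\Z$. By \eqref{gauss}, Step 2 and \eqref{det}, this distance is at most $e(t)/2$. Thus
\[
T(t)\leq F(t)\leq-\tfrac12\,t\,T'(t)
\]
for almost every large $t$. So $t^2T(t)$ is eventually nonincreasing. As $T$ is bounded, the lemma follows.
\end{proof}

\noindent{\bf Proof of Proposition \ref{Pfast}.} Fix $x$, and let $R=r(x)$ and $\eta=R^2|\Ric|(x)$. We may assume $\eta>0$. By Proposition \ref{Pquad}, $\eta\leq C$ and $|\Ric|\geq\eta R^{-2}/2$ on $B_{c\eta R}(x)$. By \eqref{cork}, this ball contains a ball $B'$ of radius $c\eta R$ on which $u>c\eta R$, for a smaller constant $c$. By \eqref{BG} and Lemma \ref{Lvol}, $\mu(B')\geq c\eta^4R^{2+\beta}$. Then \eqref{kato} and Lemma \ref{Lenergy} give
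\[
c\,\eta^6R^{\beta-2}\leq\int_{B'}u|\Ric|^2\leq C\,T(c\eta R)\leq C\eta^{-2}R^{-2}.
\]
Hence $\eta\leq CR^{-\beta/8}$. \qed

\section{Proof of the main result: Theorem \ref{Tmain}}\label{sec7}

We first describe the solution at infinity.

\begin{proposition}\label{Pasym}
All noncompact components of $\pp M$ have the same surface gravity $\kappa$. For large $t_0$, the flow $\Phi$ identifies $\{u\geq t_0\}$ with $S\times[t_0,\infty)$, where $S=\Sigma^{t_0}$. There is a complete flat metric $g_S$ on $S$ such that
\begin{equation}\label{asym}
\big|g-(g_S+\kappa^{-2}du^2)\big|\leq Cr^{-\alpha}\quad\text{in }\{u\geq t_0\}.
\end{equation}
The surface $S$ is a plane or a cylinder, and $\pi_1(S)\to\pi_1(M)$ is surjective.
\end{proposition}

\begin{proof}
By Proposition \ref{Pfast}, $|\nabla w|\leq u|\Ric|\leq Cr^{-1-\alpha}$. Hence $|w-\kappa_a|\leq Cr^{-\alpha}$ on the geodesics in \eqref{collar} that start on $\Sigma_a$.

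Now let $x,y$ be two points with $r\leq2R$ and $d\geq cR$. By Lemma \ref{Lharn} and \eqref{ud}, we have $\bar\kappa r\geq u\geq cR$ along a minimizing geodesic between them. So $|w(x)-w(y)|\leq CR^{-\alpha}$. For large $R$, we may take $y=\gamma_p(\delta R)$ with $r(p)=R$ and $p$ on any given noncompact component. It follows that these components have a common surface gravity $\kappa$, and that
\[
|w-\kappa|\leq Cr^{-\alpha}\quad\text{in }M.
\]

Choose $t_0$ so that $w\geq\kappa/2$ in $\{u\geq t_0\}$. The flow then identifies this set with $S\times[t_0,\infty)$, where $g=w^{-2}ds^2+g_s$ and $u=s$. By \eqref{evol} and Propositions \ref{Pquad} and \ref{Pfast},
\[
|\pp_sg_s|\leq Cs\,r^{-2-\alpha},\qquad|\nabla^k\pp_sg_s|\leq C_ks^{-1-k}\quad(k\geq1).
\]
The flow has bounded speed and $r\geq cs$. So, on the forward flow line from a point $x$, we have $r\geq c\max\{s,r(x)\}$. Integrating in $s$, we see that $g_s$ converges locally smoothly to a complete metric $g_S$ that satisfies \eqref{asym}. This metric is flat, because $|K_s|\leq Cs^{-2}$ by \eqref{gauss}.

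Let $\widetilde M$ be the universal covering of $M$. We claim that the preimage of $\{u\geq t_0\}$ in $\widetilde M$ is connected. Take two of its points and move them along the flow to the level $u=s$. The new points are at distance at most $Cs$ from each other and at least $s/\bar\kappa$ from the horizon. By Lemma \ref{Lharn} they are joined by a geodesic on which $u\geq cs$, and $cs\geq t_0$ for large $s$. This proves the claim.

Consequently $S$ is connected and $\pi_1(S)\to\pi_1(M)$ is surjective. The surface $S$ is orientable, and it is noncompact by Lemma \ref{LGB}. Since it carries a complete flat metric, it is a plane or a cylinder.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Tmain}.} We normalize $u$ so that $\kappa=1$ and distinguish two cases.

\medskip

\noindent{\bf Case 1:} \emph{$\pi_1(S)\to\pi_1(M)$ is injective.} Then the preimage of $\{u\geq t_0\}$ in $\widetilde M$ is $\R^2\times[t_0,\infty)$. Fix $\eps>0$. By \eqref{asym}, for large $t$ the region $\R^2\times[t,\infty)$ is $(1+\eps)$-bi-Lipschitz to a Euclidean half-space, and $u$ is the last coordinate.

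Let $\tilde o$ be a lift of $o$. The ball of radius $(1+\eps)R+C(t)$ about $\tilde o$ contains a Euclidean half-ball of radius $R$ in this region. The integral of the height function over such a half-ball is $\pi R^4/4$. Letting $R\to\infty$ and then $\eps\to0$, we get
\[
\lim_{R\to\infty}\frac{\mu(B_R(\tilde o))}{R^4}\geq\frac\pi4=\lim_{R\to0}\frac{\mu(B_R(\tilde o))}{R^4}.
\]
The last equality holds because the surface gravity at $\tilde o$ is $1$.

Since $\widetilde M$ is a complete static solution, \eqref{BG} applies to it, and the ratio must be constant. Hence $g$ is flat and $\nabla u$ is parallel. So $M$ is the product of a complete, flat, orientable, noncompact surface with a half-line. This is alternative (A).

\medskip

\noindent{\bf Case 2:} \emph{$\pi_1(S)\to\pi_1(M)$ is not injective.} Then $S$ is a cylinder and $\pi_1(M)$ is finite cyclic. By Proposition \ref{Pasym} and the proof of Lemma \ref{LGB}, the flow identifies $M$ with $S^1\times\R\times[0,\infty)$ outside compact sets.

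Remove from $M$ the region $\{(\theta,z,s):z^2+s^2>\rho^2\}$, with $\rho$ large. What remains is a compact orientable manifold $M_0$ with corners, which is a deformation retract of $M$. Its boundary consists of the compact components of $\pp M$ and of one more closed surface. The latter is the union of the annulus $\{z^2+s^2=\rho^2\}$ and the truncated noncompact components.

Since $H_1(M_0;\mathbb Q)=0$, Poincar\'e--Lefschetz duality implies that every component of $\pp M_0$ is a sphere. The complement of an annulus in a sphere consists of two discs. So $\pp M$ has exactly two noncompact components, and both are planes. The generator of $\pi_1(S)$ is freely homotopic to the boundary of one of the discs. Hence $M$ is simply connected. By the Poincar\'e conjecture, proved by Perelman (see \cite{MTi}), $M_0$ is a three-sphere minus finitely many balls. Therefore $M$ is diffeomorphic to $\R^2\times[0,1]$ minus $k\geq0$ open balls.

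Finally, we apply \eqref{GB} at one of the values $t_j\geq t_0$ of Lemma \ref{Lenergy}. Since $\chi(\Sigma^{t_j})=0$, we get $\int_{\pp M}K=2\pi\chi(\pp M)$. Each component satisfies $\int_{\Sigma_a}K\leq2\pi\chi(\Sigma_a)$, so equality holds for each of them. Thus both planes have total curvature $2\pi$. Together with Propositions \ref{Pfast} and \ref{Pasym}, this is alternative (B).

\medskip

The two alternatives exclude each other, because $\pp M$ is connected in (A) and disconnected in (B). \qed

\end{document}
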